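\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Inc}{Inc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title{Murphy's law for the Hilbert compactification of rational curves}
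\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bM$ be the Kontsevich space of genus zero stable maps of degree $d$ to
$\PP^r$, and let $\bH$ be the closure of the smooth rational curves of degree
$d$ in the Hilbert scheme. For $d\le 3$ these spaces are related by explicit
blow-ups and blow-downs. We show that for large $d$ the birational map
$\bH\dashrightarrow\bM$ can locally be the blow-up of an arbitrary ideal. As a
consequence, for every $r\ge 3$, every reduced equidimensional singularity
defined over $\Qb$ occurs on $\bH$, and every variety over $\Qb$ is stably
birational to a divisor of $\bH$ that is contracted in $\bM$. In particular,
$\bH$ cannot in general be obtained from $\bM$ by blowing up and down along
unirational centers, such as spaces of stable maps of lower degree. The results
apply to space curves and to rational normal curves.
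\end{abstract}
\maketitle

\section{Introduction}

The smooth rational curves of degree $d$ in $\PP^r$ form a smooth variety $\bR$.
It is open in the Kontsevich space
$\bM=\bM(\PP^r,d)=\overline{\bM}_{0,0}(\PP^r,d)$ and in the Hilbert scheme. Its
closure in the Hilbert scheme, with the reduced structure, is the \emph{Hilbert
compactification} $\bH=\bH(\PP^r,d)$. Kiem and Moon \cite{KM} proposed to relate
the natural compactifications of $\bR$ by explicit blow-ups and blow-downs. They
expected the centers to be moduli spaces of lower degree, and confirmed this for
the GIT and Kontsevich compactifications in degree three. Chung, Hong and Kiem
\cite{CHK} posed the problem of comparing $\bH$, $\bM$ and the Simpson
compactification in this way, and of computing their Betti numbers. In this
paper we show that, for $\bH$ and large $d$, the comparison involves arbitrary
singularities and arbitrary birational types. The tools are Mn\"ev's theorem
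\cite{Mn,La,LV}, deformations of combs \cite{GHS} and deformation to the normal
cone \cite{Fu}.

In low degree the picture is very good. The space $\bH(\PP^3,3)$ is smooth, by
Piene and Schlessinger \cite{PS}. For $d=2$ and $d=3$, the map
$\bM\dashrightarrow\bH$ was factored into weighted blow-ups and blow-downs with
modular centers by Kiem \cite{Ki} and by Chung and Kiem \cite{CK}; see \cite{CHK}
for homogeneous targets.

We work over $\CC$. Two analytic germs have the same \emph{type} if they become
isomorphic after each is multiplied by a smooth germ. Our main result is the
following.

\begin{theo}\label{thm1}
Let $Z$ be a reduced equidimensional scheme of finite type over $\Qb$ and let
$z\in Z(\CC)$. There is an integer $d_0$ such that the type of $(Z,z)$ occurs on
$\bH(\PP^r,d)$ for all $d\ge d_0$ and all $r\ge3$.
\end{theo}

Since $\bH$ is a variety defined over $\QQ$, no other types can occur. So the
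theorem determines exactly which singularities appear on Hilbert
compactifications. For instance, $\bH$ is neither normal nor Cohen--Macaulay for
large $d$. The case $r=3$ is that of space curves. For $r=d$, the space $\bH$ is
the closure of the $PGL(d+1)$-orbit of the rational normal curve.

Theorem \ref{thm1} follows from a local comparison of $\bH$ with $\bM$, which we
prove in \S5.

\begin{theo}\label{thm2}
Let $W$ be any scheme of finite type over $\Qb$ and let $o\in W(\CC)$. For all
sufficiently large $d$, there are a smooth point $f$ of $\bM=\bM(\PP^3,d)$ and a
germ of a subspace $E\subset\bM$ at $f$, of the same type as $(W,o)$, with the
following properties.

(1) The map $\Bl_E\bM\dashrightarrow\bH(\PP^3,d)$ is a local isomorphism at each
point of an open subset $\Omega$ of the fiber over $f$. Every type that occurs on
$\Bl_E\bM$ along this fiber occurs at a point of $\Omega$.

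(2) Let $r>3$. Near the image of a point of $\Omega$, linear projection identifies
$\bH(\PP^r,d)$ with an open subset of a vector bundle over $\bH(\PP^3,d)$.
\end{theo}

The map $f$ is a comb: a smooth rational curve with many lines attached. The
lines meet each other in $\PP^3$ at double and triple points, and $E$ is the locus
where all these intersections persist. We use Mn\"ev's theorem to give $E$ the
required type. A smoothing of $f$ pulls the lines apart, and its limit in $\bH$ has
embedded points where they met. The embedded point at a triple point records the
ratios of the three distances between the branches. We choose the lines so that
these local ratios force all the distances to have the same order of magnitude.
This makes the ideal of $E$ principal on the closure $\Gamma\subset\bM\times\bH$
of $\bR$, near the point in question. We obtain the diagram
\[
\xymatrix{
\Bl_E\bM\ar[dr]\ar@{-->}[r] & \Gamma\ar[d]\ar[r] & \bH(\PP^3,d) &
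\bH(\PP^r,d)\ar@{-->}[l]\\
& \bM }
\]
in which the first two horizontal arrows are local isomorphisms and the third is
smooth.

In \S6, we apply Theorem \ref{thm2} to the factorization problem and to
cohomology. Here a \emph{blow-up} may be any proper birational morphism of normal
varieties such that each exceptional divisor has unirational general fiber over
its image. These images are its \emph{centers}. This includes the ordinary and
weighted blow-ups used in \cite{KM,CK,CHK}.

\begin{theo}\label{thm3}
Let $V$ be a smooth connected projective variety over $\Qb$. There is an integer
$d_0$ such that the following hold for all $d\ge d_0$ and all $r\ge 3$.

(1) There is a prime divisor $\Delta\subset\bH$ which meets the smooth locus, is
contracted by $\bH\dashrightarrow\bM$, and is birational to $V\times\PP^N$ for
some $N$.

(2) Suppose that $V$ is not uniruled. If a sequence of blow-ups and blow-downs
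leads from $\bM$ to a variety with a birational morphism to $\bH$, then one of the
centers has a dominant rational map to $V$.

(3) Every smooth projective resolution $Y$ of $\bH$ satisfies
$h^{p+1,1}(Y)\ge h^{p,0}(V)$ for all $p\ge1$.
\end{theo}

The spaces $\overline{\bM}_{0,k}(\PP^s,e)$, their boundary strata, and finite
quotients of projective bundles over them are unirational. By (2), such centers
do not suffice in large degree. By (3), the third Betti number of any resolution
of $\bH$ tends to infinity with $d$, whereas $\bM$ has no odd rational cohomology
\cite{GeP}.

Vakil \cite{Va} proved that every singularity type occurs on Hilbert schemes of
smooth curves, when the genus and the ambient space are allowed to vary.
Jelisiejew \cite{Je} proved a version up to retraction for Hilbert schemes of
points. Those results concern the whole Hilbert scheme and come from obstructed
deformations. They do not control the closure of a given family of unobstructed
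objects, such as $\bR$. For closures of this kind, Keel and Tevelev \cite{KT}
showed that boundary strata of Chow quotients of Grassmannians have arbitrary
singularities, and Ga\l\k{a}zka and Micha\l ek \cite{GM} found non-Gorenstein
points on the smoothable component of the Hilbert scheme of points.

Our degrees are very large, and we do not determine where the pathologies begin.
We make no claim about the Simpson and Chow compactifications.

\section{Preliminaries}

\subsection{Kontsevich moduli space}\label{ssK}
The variety $\bM$ is irreducible and projective, with quotient singularities. Near
a map without automorphisms it is smooth and carries a universal family \cite{FP}.

Suppose that $f:C\to\PP^3$ is locally an embedding, with normal bundle $N_f$. Then
the tangent space at $f$ is $H^0(C,N_f)$. The restriction of $N_f$ to a component
of $C$ is the sheaf of normal fields along that component having, at each node, at
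most a simple pole in the direction of the other branch. A section smooths a node
to first order if and only if it has a pole there \cite[Lemma 2.6]{GHS}.

\subsection{Deformation to the normal cone}
Let $(S,o)$ be a smooth germ and let $J=(g_1,\dots,g_k)\subset\fm$ be an ideal.
Let $D(S,J)\subset S\times\CC\times\CC^k$ be the closure of
\[
\{(x,\eps,g(x)/\eps)\ |\ \eps\ne0\}.
\]
It does not depend on the generators \cite[Chapter 5]{Fu}. Let $K(S,J)$ be its
fiber over $(o,0)$. A point $\eta\in K(S,J)$ is a linear form on $J/\fm J$, namely
$\eta(g)=(g/\eps)(\eta)$.

\begin{lemm}\label{cone}
(1) Away from the locus $g/\eps=0$, the space $D(S,J)$ is a $\CC^*$-bundle over
$\Bl_JS$. At the image $[\eta]$ of a nonzero $\eta\in K(S,J)$, the ideal $J$ is
generated by any $g\in J$ with $\eta(g)\ne0$, and $g'/g$ has the value
$\eta(g')/\eta(g)$.

(2) The set of types of $D(S,J)$ at points of $K(S,J)$ depends only on the type of
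the subspace defined by $J$.

(3) Let $\eta\in K(S,J)$ and $\tau\in T_oS$. The form
$\eta+\tau:g\mapsto\eta(g)+dg(\tau)$ belongs to $K(S,J)$, and the germs of $D(S,J)$
at $\eta$ and $\eta+\tau$ are isomorphic.
\end{lemm}

\begin{proof}
(1) The open set in question is the preimage of $\Bl_JS\subset S\times\PP^{k-1}$
in $S\times(\CC^k-0)$.

(2) The embedding of a germ in a smooth germ is unique up to adding coordinates.
So it suffices to compare $(S,J)$ with $(S\times\CC,J)$ and with
$(S\times\CC,J+(z))$. Both give $D(S,J)\times\CC$, the new coordinate being $z$ or
$z/\eps$.

(3) In coordinates, use the automorphism $(x,\eps)\mapsto(x+\eps\tau,\eps)$. The
function $(g(x+\eps\tau)-g(x))/\eps$ is holomorphic, with value $dg(\tau)$ at
$(o,0)$.
\end{proof}

\subsection{Singularities of blow-ups}
The next lemma is an application of Newton's method.

\begin{lemm}\label{newton}
Let $Z$ be a reduced equidimensional scheme of finite type over $\QQ$ and let
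$z\in Z(\CC)$. The type of $(Z,z)$ occurs on the blow-up of an affine space along
an ideal defined over $\QQ$.
\end{lemm}

\begin{proof}
We may assume $Z=\operatorname{Spec}B$. Choose a Noether normalization
$A=\QQ[x_1,\dots,x_n]\subset B$ and generators $b_1,\dots,b_k$ of $B$. By
hypothesis $B$ is torsion free over $A$, and $B\otimes_A\operatorname{Frac}A$ is a
product of fields. The latter is generated by one element $\theta\in B$, whose
minimal polynomial $P\in A[u]$ is monic of some degree $m$. Choose a nonzero
multiple $\delta\in A$ of the discriminant of $P$ such that
$\delta b_j=Q_j(\theta)$ with $Q_j\in A[u]$. Then $\delta\in P'(\theta)B$.

On $\Af^{n+1}$, with coordinates $(x,u)$, consider the rational functions
\[
\beta_j=\frac{Q_j(u)}{\delta},\qquad \omega=\frac{P(u)}{\delta^2P'(u)}.
\]
The closure $Y$ of their graph is an affine chart of a blow-up of $\Af^{n+1}$.
Substituting $u=\theta+\delta^2t$, we find
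\[
\beta_j=b_j+t(*),\qquad P(u)=P'(\theta)\delta^2t\,(1+t(*)),\qquad
P'(u)=P'(\theta)(1+t(*)),
\]
where each $(*)$ lies in $B[t]$. Hence $\omega$ is $t$ times a unit near $t=0$.
The functions $(x,u,\beta,\omega)$ therefore define an embedding $\Phi$ of the germ
of $Z\times\CC$ at $(z,0)$. Its image lies in $Y$, since $\delta\ne0$ on a dense
set.

Both germs are reduced, so it remains to prove surjectivity. Let $y_i\to\Phi(z,0)$
be points of the graph with $\delta P'(u)\ne0$. Since $P'/P$ is the sum of
$1/(u-\theta')$ over the roots $\theta'$ of $P$, at $y_i$ there is a root with
\[
|u-\theta'|\le m|P(u)/P'(u)|=m|\delta^2\omega|.
\]
As $\delta\ne0$, this root is the value of $\theta$ at a point $z_i\in Z$ over
$x(y_i)$. Thus $u(y_i)=(\theta+\delta^2t_i)(z_i)$ with $t_i\to0$. The $z_i$ are
bounded, because $B$ is finite over $A$. So $b_j(z_i)-\beta_j(y_i)\to0$, whence
$z_i\to z$ and $y_i=\Phi(z_i,t_i)$. The image of $\Phi$ thus contains the graph
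near $\Phi(z,0)$, and hence its closure.
\end{proof}

\subsection{Mn\"ev's theorem}
We use the following form of the theorem of Mn\"ev and Sturmfels; see
\cite[Theorem I.14]{La} and \cite[\S2.1]{LV}.

\begin{theo}\label{mnev}
Let $W$ be an affine scheme of finite type over $\QQ$ and let $o\in W(\CC)$. There
are distinct points $P_1,\dots,P_m\in\PP^2$, the first four in general position,
with the following property. Consider the scheme of $m$-tuples of points which
have the same first four members and in which the same triples are collinear. A
Zariski neighborhood of $(P_1,\dots,P_m)$ in it is isomorphic to an open subscheme
of some $W_\CC\times\Af^k$, and $(P_1,\dots,P_m)$ lies over $o$.
\end{theo}

An affine scheme of finite type over $\Qb$ is defined over a number field, and we
may regard its model as a $\QQ$-scheme. Over $\CC$ this only adds the Galois
conjugates as disjoint pieces. So Lemma \ref{newton} and Theorem \ref{mnev} apply
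over $\Qb$.

\section{Double and triple points}

In this section we describe the Hilbert limit of two or three branches that come
together. The case of two lines is classical; see \cite{CCN}.

Let $S$ be a reduced germ with local ring $(R,\fm)$. A \emph{branch} is a germ of a
closed subspace of $(\CC^3,0)\times S$ which is smooth of relative dimension one
over $S$. Let $B_1,B_2$ be branches with distinct tangent lines on the central
fiber. Choose generators $x,z$ of the ideal of $B_2$ such that $dz$ vanishes on
both tangent lines. Then $x$ is a relative coordinate on $B_1$. After subtracting
from $z$ a multiple of $x$, we may assume that $z|_{B_1}$ is an element $c\in\fm$.
Taking a suitable $y$ in the ideal of $B_1$, we get relative coordinates in which
\begin{equation}\label{two}
B_1=\{y=0,\ z=c\},\qquad B_2=\{x=0,\ z=0\}.
\end{equation}
The ideal $(c)$ defines the image of $B_1\cap B_2$ in $S$. We call $c$ the
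\emph{separation} of the two branches. It is well defined up to a unit. If a
tangent vector to $S$ moves the branches by normal fields $\nu_1,\nu_2$, then $dc$
takes on it the value
\begin{equation}\label{dsep}
dz(\nu_1(0))-dz(\nu_2(0)).
\end{equation}

Now let $B_1,B_2,B_3$ have linearly independent tangent lines. Constructing the
function $z$ for each of the three pairs, we get relative coordinates in which
\begin{equation}\label{three}
B_1=\{y=0,\ z=c\},\qquad B_2=\{z=0,\ x=a\},\qquad B_3=\{x=0,\ y=b\}.
\end{equation}
Here $a,b,c$ are the three separations. For the rest of this section, all
separations are assumed to be nonzerodivisors in $R$.

\begin{lemm}\label{flat}
Consider two or three branches as above, and suppose that all their separations
generate the same ideal $(\eps)$. Let $\cX$ be their reduced union and $X$ its
central fiber.

(1) $\cX$ is flat over $S$. Every function on $\bigsqcup B_i$ that is divisible by
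$\eps^2$ comes from a function on $\cX$.

(2) For three branches, the ideal of $X$ contains a quadric
$\alpha_1yz+\alpha_2zx+\alpha_3xy$ with $\alpha_i\in\CC^*$.

(3) For three branches, if the function $\eps^2(g_1,g_2,g_3)$ restricts to zero on
$X$, then $g_1,g_2,g_3$ have the same value at the closed point.
\end{lemm}

\begin{proof}
Multiplying the coordinates by units of $R$, we may assume that all separations
equal $\eps$. If we regard $\eps$ as a variable, \eqref{two} and \eqref{three}
define reduced unions of planes in $\CC^4$, which are flat over the $\eps$-line.
Their pull-backs to $S$ are flat, and are reduced where $\eps\ne0$. So these
pull-backs are equal to $\cX$.

For two branches, $z$ restricts to $(\eps,0)$. For three, the functions
\[
e_1=z(\eps-y),\qquad e_2=x(\eps-z),\qquad e_3=y(\eps-x)
\]
restrict to $(\eps^2,0,0)$, $(0,\eps^2,0)$ and $(0,0,\eps^2)$. This proves (1).

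The three planes in $\CC^4$ are the cone over three skew lines in $\PP^3$. These
lie on no plane and on exactly one quadric, which is $\eps^2=e_1+e_2+e_3$. So the
ideal of $X$ is homogeneous, contains no linear form, and is spanned in degree two
by $yz+zx+xy$. This gives (2). The function in (3) is
$g_1(x)e_1+g_2(y)e_2+g_3(z)e_3$, and its quadratic part on the central fiber is
$-(g_1(0)yz+g_2(0)zx+g_3(0)xy)$. This gives (3).
\end{proof}

The key point is that the quadric also gives a converse.

\begin{lemm}\label{converse}
Let $\cX$ be a closed subspace containing the three branches \eqref{three}. Suppose
that the ideal of its central fiber contains $\alpha_1yz+\alpha_2zx+\alpha_3xy$
with $\alpha_i\in\CC^*$. Then $(a)=(b)=(c)$ in $R$.
\end{lemm}

\begin{proof}
Lift the quadric to an element $q\in R\{x,y,z\}$ of the ideal of $\cX$. The points
$(a,0,0)$, $(a,b,0)$ and $(0,b,0)$ lie on the branches. Hence
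\[
q(0,0,0)=q(0,0,0)-q(a,0,0)-q(0,b,0)+q(a,b,0)\in ab\,(\alpha_3+\fm).
\]
By cyclic symmetry, $q(0,0,0)$ is a unit multiple of each of $ab$, $bc$ and $ca$.
Now cancel nonzerodivisors.
\end{proof}

\section{A configuration of lines}

In this section we construct the lines of the comb. Let $G$ be the Grassmannian of
lines in $\PP^3$.

\subsection{Stick figures}
A \emph{stick figure} is a tuple $\ell=(\ell_1,\dots,\ell_n)$ of distinct lines in
$\PP^3$, no three through a point. Its \emph{incidence scheme} $\Inc\subset G^n$ is
defined by the Pl\"ucker equations saying that the $i$-th and $j$-th lines meet,
for all pairs with $\ell_i\cap\ell_j\ne\emptyset$.

\begin{prop}\label{stick}
Let $(W,o)$ be as in Theorem \ref{mnev}. There is a stick figure $\ell$, with
$n\ge3$, which has a Zariski neighborhood in $\Inc$ isomorphic to an open subscheme
of some $W_\CC\times\Af^k$, with $\ell$ lying over $o$.
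\end{prop}

\begin{proof}
Take $P_1,\dots,P_m$ from Theorem \ref{mnev} and two general points $O,O'$. The
lines $OO',OP_1,\dots,OP_m$ are distinct points $\lambda_0,\dots,\lambda_m$ of the
pencil at $O$. Define $\lambda'_0,\dots,\lambda'_m$ in the same way at $O'$. If we
put $OO'$ at infinity, then $(\lambda_i,\lambda_i')$ are affine coordinates of
$P_i$. So collinearity of $P_i,P_j,P_k$ is the equation
\begin{equation}\label{cross}
(\lambda_0,\lambda_i;\lambda_j,\lambda_k)=
(\lambda'_0,\lambda'_i;\lambda'_j,\lambda'_k)
\end{equation}
between cross-ratios. Thus the subscheme $W'\subset M_{0,m+1}\times M_{0,m+1}$
defined by these equations is, near our point, open in the product of $W_\CC$ and
an affine space.

On a smooth quadric take lines $A_0,\dots,A_m$ of one ruling, with moduli
$(\lambda_i)$, and lines $B_1,B_2,B_3$ of the other ruling. On a second quadric, in
general position, take $A_i'$ and $B_j'$ in the same way, using $(\lambda'_i)$. For
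each equation \eqref{cross} in turn, add the following seven lines:
\begin{itemize}
\item general lines $B$ and $B'$ in the rulings of $B_1$ and $B_1'$;
\item the lines $T_h=\langle A_h,B\rangle\cap\langle A_h',B'\rangle$ for
$h\in\{0,i,j,k\}$;
\item a general line $B''$ meeting the four lines $T_h$.
\end{itemize}
Each $T_h$ meets $B$ and $B'$. The four points $T_h\cap B'$ have the cross-ratio of
the $\lambda_h$, and the points $T_h\cap B$ have that of the $\lambda'_h$. Write
$\CC^4$ as the sum of the subspaces given by $B$ and $B'$. A line skew to both is
the graph of an isomorphism between them, and it meets $T_h$ exactly when this
isomorphism sends $T_h\cap B$ to $T_h\cap B'$. So the choices of $B''$ form a
$\CC^*$-torsor over the subscheme \eqref{cross}.

We check inductively that the only incidences are those of each $A_h$ with the
$B_j$ and $B$, their primed analogues, and those of $T_h$ with
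$A_h,B,A_h',B',B''$. An earlier line meeting a general $B$ must meet $B_1$, so it
is one of $A_0,\dots,A_m$. The same argument applies to $B'$. As $B$ and $B'$ vary,
$T_h$ is a general common transversal of $A_h$ and $A_h'$, so it misses every other
previously chosen line except $B$ and $B'$. The $T_h$ are mutually skew because $B$
and $B'$ are skew. Finally, a line meeting a general $B''$ meets its whole ruling,
which contains $B$ and $B'$; so among our lines it is one of the $T_h$.

The only triples of pairwise incident lines are therefore $(A_h,B,T_h)$ and
$(A'_h,B',T_h)$. The point $A_h\cap B$ varies with $B$ alone, and $A_h\cap T_h$
varies with $B'$ alone. So the first triple is not concurrent, and likewise the
second. Hence we have a stick figure.

Near this stick figure, the incidence equations say precisely that the lines are
obtained by the above construction. Indeed, the transversals of three skew lines
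form a ruling, and a line meeting two incident lines at distinct points lies in
their plane. Both statements hold scheme-theoretically. So $\Inc$ is locally
obtained from $W'$ by a sequence of Zariski locally trivial fibrations whose fibers
are covered by open subsets of affine spaces.
\end{proof}

\subsection{A graph of planes}\label{ssgraph}
Fix such a stick figure. Let $\cS=\{1,\dots,n,1',\dots,n'\}$ and let $\cA$ be a
large finite set. Divide $\cA$ into $2n$ nonempty subsets of distinct sizes, assign
one to each element of $\cS$, and arrange it as a path starting from that element.
We define a graph with vertex set $\cS\sqcup\cA$. Its set of edges $\cE$ consists of
\begin{itemize}
\item the pairs $ii'$, and the pairs $ij$ with $\ell_i\cap\ell_j\ne\emptyset$;
\item all pairs with a member in $\cA$, except for the edges of the $2n$ paths.
\end{itemize}

\begin{lemm}\label{color}
The graph has no nontrivial automorphism. If $\cA$ is large enough, its edges can
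be colored red and blue so that the following holds. Given at most six vertices,
and a color for each, there are at least four other vertices in $\cA$ joined to
each of them by an edge of the given color.
\end{lemm}

\begin{proof}
In the complementary graph, $\cS$ is the set of vertices of degree at least three.
So an automorphism permutes the paths, and these have distinct lengths.

Color the edges independently at random. For given vertices and colors, all but at
most $18$ elements of $\cA$ are candidates, and they succeed independently with
probability at least $2^{-6}$. The probability of fewer than four successes decays
exponentially in $|\cA|$, while the number of requirements grows polynomially.
\end{proof}

Choose general planes $\Pi_i,\Pi_{i'}$ containing $\ell_i$, and general planes
$\Pi_a$ for $a\in\cA$. For an edge $e=vw$ put $L_e=\Pi_v\cap\Pi_w$, so that
$L_{ii'}=\ell_i$.

Passing through a given point is one condition on a plane $\Pi_v$, unless the point
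is on the line $\ell_i$ which $\Pi_v$ is required to contain. Count dimensions for
points off the stick figure, for its smooth points and for its nodes. We find that
every point lies on at most three of the planes, except that a node
$\ell_i\cap\ell_j$ lies on exactly $\Pi_i,\Pi_{i'},\Pi_j,\Pi_{j'}$. In particular
any three planes meet in a single point, since a common line would meet a further
$\Pi_a$. The multiple points of $\bigcup L_e$ are therefore of three kinds:
\begin{enumerate}
\item double points $L_{vw}\cap L_{vw'}$;
\item triple points $P_{uvw}$, one for each triangle $uvw$ of the graph;
\item triple points $\ell_i\cap L_{ij}\cap\ell_j$, one for each node of the stick
figure.
\end{enumerate}
At every triple point the three directions are independent.

\subsection{Rigidity}\label{ssrigid}
Choose a general point $p_e\in L_e$ for each edge. Then $p_e$ is not a multiple
point, and for six edges at a common vertex the six points do not lie on a conic.
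Choose also a tangent direction at $p_e$ other than that of $L_e$. Let
$N_e\cong\cO(2)\oplus\cO(1)$ be the sheaf of normal fields along $L_e$ with at most
a simple pole at $p_e$ in this direction, and put
\[
U=\bigoplus_{e\in\cE}H^0(L_e,N_e).
\]
Fix an equation for each plane. For $\nu\in U$ and an endpoint $v$ of $e$, applying
the equation of $\Pi_v$ to $\nu_e$ gives a section
\[
\nu_e^v\in H^0(L_e,\cO(1)(p_e)).
\]
The two sections attached to $e$ determine $\nu_e$.

Let $U_1\subset U$ consist of the first-order motions of the lines obtained by
moving the planes. Thus $\nu\in U_1$ if, for each $v$, the $\nu_e^v$ are
restrictions of a single linear form on $\Pi_v$; these forms can be prescribed
arbitrarily. Put $\bN=U/U_1$. Two edges $e,e'$ at $v$, whose lines meet at $P$,
define a linear form
\begin{equation}\label{sigma}
\nu\longmapsto\nu_e^v(P)-\nu_{e'}^v(P)
\end{equation}
on $\bN$. For a triangle point $P=P_{uvw}$, the three forms attached to $u,v,w$ give
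a map $\sigma_P:\bN\to\CC^3$.

\begin{lemm}\label{planar}
Fix a vertex $v$ and sections $g_e\in H^0(L_e,\cO(1)(p_e))$ for the blue edges $e$
at $v$. Suppose that $g_{vw}$ and $g_{vw'}$ agree at $P_{vww'}$ whenever $ww'$ is a
red edge. Then the $g_e$ are restrictions of a single linear form on $\Pi_v$.
\end{lemm}

\begin{proof}
By Lemma \ref{color}, choose $a_1,\dots,a_6\in\cA$ joined to $v$ by blue edges and
to each other by red edges. The lines $L_{va_k}$ form a nodal plane sextic, and the
$g_{va_k}$ glue to a section of $\cO(1)(\sum_kp_{va_k})$ on it. This line bundle
has Euler characteristic $12+1-10=3$. Its $H^1$ is dual to the space of conics
through the six points, which is zero. So the section is a linear form $\mu$.

Let $vw$ be any other blue edge. Choose three vertices $b\in\cA$ joined to $v$ by a
blue edge and to $w,a_1,a_2,a_3$ by red edges. Each $g_{vb}$ agrees with $\mu$ at
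three distinct points. Since $\cO(1)(p_e)$ has degree two, $g_{vb}=\mu$. Then
$g_{vw}$ agrees with $\mu$ at three points, so $g_{vw}=\mu$.
\end{proof}

\begin{coro}\label{linear}
Suppose that sections $g_e\in H^0(L_e,\cO(1)(p_e))$, $e\in\cE$, have the same value
on the three lines at every triangle point. Then they are restrictions of a single
linear form on $\PP^3$.
\end{coro}

\begin{proof}
For each $v$, Lemma \ref{planar} gives a form $\mu_v$ which restricts to $g_e$ on
the blue edges at $v$. It does so on a red edge $vw$ too, since $L_{vw}$ meets at
least three blue lines of $\Pi_v$ at triangle points. For one edge $uw$, extend
$\mu_u$ and $\mu_w$ to a linear form $\mu$ on $\PP^3$. If $\mu$ restricts to the
given forms at two neighbors of $v$, then it restricts to $\mu_v$. Apply this first
to the common neighbors of $u$ and $w$, and then to all vertices.
\end{proof}

Call a nonzero $\nu^0\in\bN$ \emph{rigid} if the only solutions $\nu\in\bN$ of
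\begin{equation}\label{wedge}
\sigma_P(\nu)\wedge\sigma_P(\nu^0)=0\qquad\text{for all triangle points }P
\end{equation}
are the multiples of $\nu^0$.

\begin{prop}\label{rigid}
The rigid vectors form a nonempty Zariski open subset of $\bN$. The maps $\sigma_P$
have no common kernel.
\end{prop}

\begin{proof}
Openness follows from semicontinuity of the rank of \eqref{wedge}. Define
$\nu^0\in U$ by taking $\nu^0_e=0$ for blue $e$, and a general section of $N_e$ for
red $e$. For red $e$, the section $\nu_e^0$ vanishes nowhere, and both of its
components are nonzero at all multiple points on $L_e$. Let $\nu\in U$ solve
\eqref{wedge}.

First consider a triangle $vww'$ whose only red edge is $ww'$. The vector
$\sigma_P(\nu^0)$ is nonzero and its $v$-component is zero. So the $v$-component of
$\sigma_P(\nu)$ is zero. Thus Lemma \ref{planar} applies at every vertex. After
subtracting an element of $U_1$, we may assume that $\nu_e=0$ for all blue $e$.

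Next let $e=vw$ be red. There are four vertices $a\in\cA$ joined to both $v$ and
$w$ by blue edges. At the four points $P_{vwa}$, equation \eqref{wedge} says that
$\nu_e\wedge\nu_e^0$ vanishes. Since $\det N_e=\cO(3)$, it vanishes identically.
Hence $\nu_e=c_e\nu_e^0$ for a constant $c_e$.

Finally, suppose that $vw$ and $va$ are red and $wa$ is blue. Comparing the
components of \eqref{wedge} at $w$ and $a$ gives $c_{vw}=c_{va}$. For any two red
edges $vw,vw'$, Lemma \ref{color} provides one vertex $a$ that works for both, so
$c_{vw}=c_{vw'}$. The red graph is connected, again by Lemma \ref{color}. Hence all
$c_e$ are equal, and $\nu^0$ is rigid.

A vector killed by all $\sigma_P$ solves \eqref{wedge}, so it is a multiple of
$\nu^0$. It is zero because some $\sigma_P(\nu^0)$ is nonzero.
\end{proof}

\section{Main construction}

In this section we prove Theorems \ref{thm2} and \ref{thm1}. Given $(W,o)$, we take
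the configuration of \S4 and any integer $d\ge3|\cE|+1$. Until \S\ref{sshigher} the
target is $\PP^3$.

\subsection{The comb}
Choose a smooth rational curve $C_0\subset\PP^3$ of degree $d-|\cE|$ which passes
through every $p_e$ in the chosen direction and does not meet the lines elsewhere.
Such a curve exists by interpolation. Indeed, consider polynomial maps
$\PP^1\to\PP^3$ of this degree with prescribed first jets at $|\cE|$ fixed points.
Their values at any two further points, or their first jet at one, are still
arbitrary. By a dimension count, a general one is an embedding with no further
intersections.

Let $C$ be the comb obtained by attaching each \emph{tooth} $L_e$ to the
\emph{spine} $C_0$ at $p_e$. The teeth are disjoint in $C$. The natural map
$f:C\to\PP^3$ is a stable map of degree $d$ without automorphisms. Let $M$ be the
germ of $\bM$ at $f$, with universal curve $\cC$, and let $t_e\in\cO_M$ be the
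smoothing parameter of the node $p_e$.

By \S\ref{ssK}, $N_f|_{L_e}=N_e$. The normal bundle of $C_0$ is a quotient of
$\cO_{C_0}(1)^{\oplus4}$, so $H^1(N_f|_{C_0}(-\sum p_e))=0$. Hence restriction to
the teeth is a surjection
\begin{equation}\label{onto}
T_fM\longrightarrow U.
\end{equation}
It follows that $M_0=\{t_e=0\text{ for all }e\}$ is smooth, and that the map
$M_0\to G^{\cE}$ recording the teeth is a submersion. Let $M_1\subset M_0$ be the
locus where the teeth are the lines $\Pi'_v\cap\Pi'_w$ for some planes $\Pi'_v$
close to $\Pi_v$. Then $M_1$ is smooth, and \eqref{onto} identifies its normal space
in $M$ with $\bN$. Let $I_1$ be its ideal.

Near a multiple point, $\cC$ gives two or three branches over $M$. So every pair of
teeth whose lines meet has a separation $s\in\cO_M$, and $ds\ne0$ by \eqref{dsep}
and \eqref{onto}. Call $s$ \emph{ordinary} if the two edges share a vertex. The
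remaining separations are those of the pairs $\ell_i,\ell_j$. Let $I$ be the ideal
generated by all the separations, and let $E\subset M$ be the subspace it defines.

\begin{lemm}\label{center}
The ordinary separations generate $I_1$. The space $E$ is the preimage of $\Inc$
under a submersion $M_1\to G^n$. In particular, $E$ has the type of $(W,o)$.
\end{lemm}

\begin{proof}
Coplanar lines meet, so the ordinary separations vanish on $M_1$. By \eqref{dsep},
their differentials are the forms \eqref{sigma}, up to nonzero constants. These span
$\bN^*$ by Proposition \ref{rigid}, which proves the first claim. The map
$M_1\to G^n$ recording the lines $\Pi'_i\cap\Pi'_{i'}$ is a submersion. On $M_1$,
the other separations are pull-backs of local equations of the incidence divisors.
Now apply Proposition \ref{stick}.
\end{proof}

A point $\eta\in K(M,I)$ restricts to a linear form on $I_1/\fm I_1=\bN^*$, that is,
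to a vector $\nu_\eta\in\bN$. Call $\eta$ \emph{good} if $\nu_\eta$ is rigid,
$\eta(s)\ne0$ for every separation $s$, and $\eta(t_e)\ne0$ for every $e$. Let
$\Omega\subset\Bl_EM$ be the set of the points $[\eta]$ with $\eta$ good. It is open
in the fiber over $f$.

\begin{lemm}\label{good}
Every type that occurs on $D(M,I)$ along $K(M,I)$ occurs on $\Bl_EM$ at a point of
$\Omega$.
\end{lemm}

\begin{proof}
Let $\eta\in K(M,I)$. The map $T_fM\to\bN$ is surjective, and the differentials $ds$
and $dt_e$ are nonzero. By Proposition \ref{rigid}, $\eta+\tau$ is good for general
$\tau\in T_fM$. Apply Lemma \ref{cone}(3) and (1).
\end{proof}

\subsection{From the blow-up to the graph}
Fix a good $\eta$. Let $S$ be the germ of $\Bl_EM$ at $[\eta]$, and let $\eps$
generate $I\cO_S$. All separations and all $t_e$ are unit multiples of $\eps$ on
$S$.

Let $\cX\subset\PP^3\times S$ be the reduced image of $\cC_S$. Away from the
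multiple points, $\cC_S\to\cX$ is an isomorphism. Near them, $\cX$ is flat over $S$
by Lemma \ref{flat}. So $\cX$ is a flat family with smooth rational general fiber.
Its central fiber $X$ is the curve $f(C)$ with embedded points at the multiple
points. We obtain a morphism
\[
\phi:S\longrightarrow\Gamma,\qquad\phi([\eta])=\gamma:=(f,X),
\]
where $\Gamma\subset\bM\times\bH$ is the closure of $\bR$, with its reduced
structure.

\begin{prop}\label{graph}
The map $\phi$ is an isomorphism onto the germ $(\Gamma,\gamma)$.
\end{prop}

\begin{proof}
Let $R=\cO_{\Gamma,\gamma}$. We show that $IR$ is invertible.

The separations do not vanish on $\bR$, which is dense in $\Gamma$. So they are
nonzerodivisors in $R$. For the same reason, the universal subscheme over $\Gamma$
contains the image of the universal stable map. At each triple point, use the
coordinates \eqref{three} constructed over $M$. By Lemma \ref{flat}(2) over $S$, the
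ideal of $X$ contains a quadric to which Lemma \ref{converse} applies over $R$. So
any two separations $s,s'$ at the same triple point satisfy
\begin{equation}\label{ratio}
s'=cs,\qquad c\in R^*.
\end{equation}
Pulling back by $\phi$ shows that $c(\gamma)=\eta(s')/\eta(s)$.

Let $z=(z_1,\dots,z_m)$ be part of a coordinate system on $M$ that generates $I_1$.
Each ordinary separation is a linear combination of the $z_k$ with coefficients in
$\cO_M$. So the relations \eqref{ratio} at the triangle points form a homogeneous
linear system over $R$ satisfied by $z$. At $\gamma$ this system becomes
\[
ds'(\nu)=\frac{ds'(\nu_\eta)}{ds(\nu_\eta)}\,ds(\nu),\qquad \nu\in\bN,
\]
which is \eqref{wedge} for $\nu^0=\nu_\eta$. Since $\nu_\eta$ is rigid, the system
has an invertible minor of size $m-1$. Solving for $m-1$ of the $z_k$ in terms of
the remaining one, $\eps'$, we obtain
\[
z=\eps'\,\tilde\nu,\qquad\tilde\nu\in R^m,\qquad
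\tilde\nu(\gamma)\in\CC^*\nu_\eta.
\]
Every ordinary separation $s$ has $ds(\nu_\eta)\ne0$, so it is a unit multiple of
$\eps'$ in $R$. The separation of $\ell_i$ and $\ell_j$ is a unit multiple of that
of $\ell_i$ and $L_{ij}$, by \eqref{ratio}. Hence $IR=(\eps')$ is invertible.

The universal property of the blow-up now gives a morphism
$\psi:(\Gamma,\gamma)\to\Bl_EM$ over $M$. Both $\psi\phi$ and $\phi\psi$ are the
identity over $\bR$. Since the spaces are reduced, they are the identity.
\end{proof}

\subsection{From the graph to the Hilbert scheme}

\begin{prop}\label{hilb}
The projection $\Gamma\to\bH$ is a local isomorphism at $\gamma$.
\end{prop}

\begin{proof}
We first show that $\gamma$ is the only point over $X$. Let $(f',X)\in\Gamma$ with
$f':C'\to\PP^3$. Choose a family of stable maps over a disk, with central fiber $f'$
and other fibers in $\bR$, whose image $\cX'$ has central fiber $X$. Since $X$ is
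generically reduced, exactly one component of $C'$ maps onto each component of
$f(C)$, and it does so isomorphically. The other components are contracted.

Near $p_e$ the scheme $X$ is a reduced nodal curve, so $\cX'$ is normal there. By
Zariski's main theorem, $f'^{-1}(p_e)$ is connected. Thus the noncontracted
components and the fibers $f'^{-1}(p_e)$ form a connected subcurve of the tree $C'$.
Any remaining part of $C'$ would contain a contracted component with only one node,
contrary to stability. If $f'^{-1}(p_e)$ were a curve, it would be a contracted tree
attached at only two points, which is also unstable. So $f'\cong f$.

Next, the projection is unramified at $\gamma$. A tangent vector in the kernel is a
section of $N_f$ that does not move the subscheme $X$. Away from the multiple
points, the universal curve and the universal subscheme coincide. So this section
vanishes on a dense open subset of $C$, and it is zero.

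Thus $\Gamma\to\bH$ is an embedding near $\gamma$. It is proper and surjective with
fiber $\{\gamma\}$, so it maps neighborhoods of $\gamma$ onto neighborhoods of $X$.
Since $\bH$ is reduced, it is a local isomorphism.
\end{proof}

Lemmas \ref{center} and \ref{good} and Propositions \ref{graph} and \ref{hilb} prove
Theorem \ref{thm2}(1).

\subsection{Higher dimensional targets}\label{sshigher}
We identify $S$ with the germ of $\bH(\PP^3,d)$ at $X$.

\begin{lemm}\label{sections}
There are $d+1$ sections of $\cO_\cX(1)$ whose restrictions to $X$ are linearly
independent.
\end{lemm}

\begin{proof}
Near the node $p_e$, the curve $\cC_S$ has the equation $\xi\zeta=\eps$, where $\xi$
and $\zeta$ restrict to coordinates on the tooth and the spine respectively. Let
$\cD$ be the Cartier divisor on $\cC_S$ with equation $\zeta$ near the nodes, $\eps$
along the rest of the teeth, and $1$ along the rest of the spine. Put
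$\cL=\cO(1)(-2\cD)$. Then
\[
\cL|_{C_0}=\cO(1)\bigl(-2\textstyle\sum p_e\bigr),\qquad
\cL|_{L_e}\cong\cO(1)(2p_e),
\]
where the second isomorphism is division by $\eps^2$. These bundles have nonnegative
degree, and the total degree is $d$. So $H^0(\cC_S,\cL)$ is free of rank $d+1$ and
commutes with base change.

Regarded as sections of $\cO(1)$, the sections of $\cL$ are divisible by $\eps^2$
near the multiple points. By Lemma \ref{flat}(1) they descend to $\cX$. We obtain a
linear map
\[
\rho:H^0(\PP^3,\cO(1))\oplus H^0(C,\cL|_C)\longrightarrow H^0(X,\cO(1)),
\]
whose image consists of restrictions of sections of $\cO_\cX(1)$. The source has
dimension $d+5$, so it suffices to show that the kernel has dimension at most $4$.

Suppose $\rho(\mu,h)=0$. At a general point of a tooth, $\rho(0,h)$ vanishes. Hence
$\mu$ vanishes on all teeth, and $\mu=0$. Then $h$ vanishes on the spine. So $h$ is
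given by sections $g_e\in H^0(L_e,\cO(1)(p_e))$. By Lemma \ref{flat}(3), these agree
at every triple point. By Corollary \ref{linear}, they come from a linear form on
$\PP^3$.
\end{proof}

Let $r>3$, embed $\PP^3$ linearly in $\PP^r$, and project from a complementary linear
subspace. Subschemes of $\PP^r$ close to $X$ project isomorphically to their images.
So the Hilbert scheme of $\PP^r$ near $X$ parameterizes subschemes $X'\subset\PP^3$
together with $r-3$ sections of $\cO_{X'}(1)$.

Choose a complex of vector bundles $F^0\to F^1$ on $S$ that computes the cohomology
of $\cO_\cX(1)$ after every base change. The part of the Hilbert scheme of $\PP^r$
over $S$ is the locus in $(F^0)^{\oplus(r-3)}$ where this map vanishes, and
$\bH(\PP^r,d)$ is the closure of the part over $\bR$. The sections of Lemma
\ref{sections} span a subbundle $F\subset F^0$ of rank $d+1$. Over $\bR$ it is the
whole kernel, since $h^0(\cO(1))=d+1$ on a smooth rational curve. Hence $F$ is the
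kernel sheaf of $F^0\to F^1$, and near $X$ the space $\bH(\PP^r,d)$ is the total
space of $F^{\oplus(r-3)}$. The complex can be chosen algebraically on a Zariski
neighborhood of $X$, so $F$ is an algebraic vector bundle. This proves Theorem
\ref{thm2}(2).

\subsection{Proof of Theorem \ref{thm1}}
We may assume that $Z$ is singular at $z$. By Lemma \ref{newton}, the type of $(Z,z)$
occurs on a blow-up $\Bl_J\Af^k$ with $J$ defined over $\QQ$. It occurs over a point
$o$ of the subscheme $W$ defined by $J$. Apply the above construction to $(W,o)$.

By Lemma \ref{cone}(1), the type occurs on $D(\Af^k,J)$ over $(o,0)$. By Lemma
\ref{cone}(2) and Lemma \ref{center}, it occurs on $D(M,I)$ along $K(M,I)$. By Lemma
\ref{good}, it occurs at a point of $\Omega$. By Theorem \ref{thm2}, it occurs on
$\bH(\PP^r,d)$ for all $r\ge3$ and all $d\ge3|\cE|+1$. \qed

\section{Divisors and cohomology of $\bH$}

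In this section we prove Theorem \ref{thm3}.

\subsection{Exceptional divisors}
Let $W$ be an affine open subset of $V$, and carry out the construction at a point of
$W$. Then $E$ is smooth. Assume first that $r=3$.

Let $\tilde E$ be the variety parameterizing the following data: a stick figure in
the component of $\Inc$ through $\ell$, the planes $\Pi_v$, and a rational curve of
degree $d-|\cE|$ with one marked point on each $L_e$. We keep only the open subset
where the lines, the planes and the curve have the same incidences as for $f$.

The stick figures form a variety stably birational to $V$, by Proposition
\ref{stick}. The planes vary in a tower of projective bundles. The marked curve is
given by a point of the rational variety $M_{0,|\cE|}$ and a polynomial map subject
to $2|\cE|$ independent linear conditions. So $\tilde E$ is stably birational to $V$.

The map $\tilde E\to\bM$ is injective. Indeed, a plane other than the $\Pi_v$ cannot
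contain two lines whose edges share a vertex. The only other pairs of lines that meet
are the pairs $\ell_i,\ell_j$, so such a plane contains at most $n$ teeth. We may
assume $|\cA|>n+3$. Then the $\Pi_v$ are exactly the planes containing more than $n$
teeth. So the comb determines the planes and the graph, and it determines the labels
by Lemma \ref{color}.

By Lemma \ref{center}, a neighborhood of the base point of $\tilde E$ maps onto $E$.
Thus the Zariski closure $\bar E\subset\bM$ of $E$ is birational to $\tilde E$. The
exceptional divisor over the generic point of $\bar E$, in the blow-up of $\bM$ along
$\bar E$, is therefore birational to $V\times\PP^N$ for some $N$. The local
isomorphism of Theorem \ref{thm2}(1) persists at nearby points, including points over
general points of $E$. So this exceptional divisor is birational to a divisor
$\Delta\subset\bH$ that meets the smooth locus.

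For $r>3$, take the preimage of $\Delta$ in the vector bundle of Theorem
\ref{thm2}(2). In all cases, a general point of $\Delta$ is a curve with more than two
irreducible components. Stable maps with more than two components have codimension at
least two in $\bM$, so $\Delta$ is contracted. This proves (1).

\subsection{Centers of blow-ups}
Let $\bM=Y_0,Y_1,\dots,Y_k$ be a sequence as in (2). The valuation defined by $\Delta$
has a divisor as its center on $Y_k$, but not on $Y_0$. Let $i$ be the first index for
which its center on $Y_i$ is a divisor. Then $Y_i\to Y_{i-1}$ is a blow-up, and
$\Delta$ is birational to one of its exceptional divisors.

The general fibers of this divisor over its center are unirational. As $V$ is not
uniruled, the dominant map $\Delta\dashrightarrow V$ is constant on them. So it factors
through the center. This proves (2).

\subsection{Hodge numbers}
We count exceptional divisors by their Hodge numbers, in the spirit of Lin and Shinder
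\cite{LS}. Let $m=\dim\bH$ and $p\ge1$. For a variety $T$, let $\chi(T)$ be $(-1)^p$
times the coefficient of $u^{m-1-p}v^{m-1}$ in its Hodge--Deligne polynomial. Then
$\chi$ is additive and vanishes in dimension less than $m-1$. For irreducible $T$ of
dimension $m-1$, duality gives $\chi(T)=h^{p,0}(T)$, computed on a smooth projective
model. Likewise $\chi(Y)=h^{p+1,1}(Y)$. Also $\chi(\bM)\ge0$, since a projective
orbifold has pure cohomology.

Remove a common open subset from $Y$ and $\bM$. The divisors that are not contracted
cancel, and we obtain
\[
h^{p+1,1}(Y)-\chi(\bM)=\sum_{T\subset Y}h^{p,0}(T)-\sum_{T\subset\bM}h^{p,0}(T).
\]
Here the sums run over the prime divisors contracted by $Y\dashrightarrow\bM$ and by its
inverse, respectively.

A divisor in the second sum is a component of $\bM-\bR$. It is either a boundary divisor,
or its general point is a map from $\PP^1$ that is not an embedding. In suitable
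coordinates such a map satisfies $f(0)=f(\infty)$ or $df(0)=0$. In each case the divisor
is unirational, so the second sum is zero. The first sum contains
$h^{p,0}(\Delta)=h^{p,0}(V)$. This proves (3). \qed

\end{document}
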